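# Two-Way Source-Channel Coding with Interactive Hybrid Descriptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a joint source-channel coding (JSCC) theorem for exchanging correlated sources over a discrete memoryless two-way channel (DM-TWC). A terminal may form a description from anything it has observed and have it decoded at any later time, subject to one entropy balance per direction. The theorem contains both the adaptive JSCC theorem of Weng, Alajaji and Linder and Kaspi's interactive coding, which answers a question of the former authors. It gives the exact distortion region for a family of doubly symmetric binary sources and binary additive channels, including a rate-one case where the earlier theorem and separate coding both fail. For additive channels with aperiodic noises, we show that separation is optimal for all sources if and only if the two noises are independent. The multi-letter form of the new bound is always exact, whereas that of the earlier bound can need exponentially more channel uses.

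## I. Introduction

An output of a two-way channel can depend on both terminals' sources. A terminal can use it to choose its next input, and also to choose what to describe next. In the JSCC theorem of Weng, Alajaji and Linder [1], inputs adapt to past outputs, but every digital description is formed from the source alone. We remove this restriction and show that doing so helps even when adaptation cannot increase capacity.

### A. Literature Review

Shannon [2] introduced the DM-TWC and bounded its capacity region. His inner bound was improved by Han [3] and, for the binary multiplying channel, by Schalkwijk [4]. Kaspi [6] solved interactive lossy source coding over noiseless links, and Ma and Ishwar [8] showed that interaction can beat Wyner–Ziv coding. Separate source-channel coding (SSCC) is optimal over two independent one-way channels [9], [10]. Coupled channels are left open in [10].

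### B. Notation and Problem Setup

Alphabets are finite, logarithms are base two, and $H_b$ is the binary entropy function. We write $\{j,j'\}=\{1,2\}$ and $[q]=\{1,\dots,q\}$. Terminal $j$ observes component $S_j$ of a memoryless source pair. It reconstructs $S_{j'}$ under a distortion measure $d_{j'}(s_{j'},\hat s_{j'})$. The channel is $P_{Y_1Y_2|X_1X_2}$, and $b>0$ is the number of channel uses per source symbol.

### C. Related Work and Our Approach

The best general inner bounds we know are Theorem 1 and Proposition 2 of [1]. The first joins hybrid coding [11] to Han's scheme, and the second concatenates Kaspi's and Han's schemes. Section VI-C of [1] asks for one scheme containing both. Ahmadipour and Wigger [12] combine hybrid coding with Han's scheme for a different problem, state sensing.

Our proof embeds message bits in every description and sends a Slepian–Wolf hash when that description is to be decoded. The hashes become the message bits of other copies of the scheme. The embedding is bits-back coding [13], analysed by random binning as in [14]. The recursion extends Schalkwijk's bootstrapping [4]. The closest statement is [5, Prop. 1], for independent messages over the binary multiplying channel.

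### D. Summary of Contributions

- **Inner bounds and examples.** Theorem 1 is the general forward theorem. Corollaries 1 and 2 contain the two bounds of [1]. Example 1 gives a strict gain with binary auxiliary variables. Example 2 gives an unbounded gain over both bounds, even with super-symbols of any length.
- **Converses and complete theorems.** Theorem 2 is a multi-letter characterization for all sources and channels. Theorem 3 solves a binary family that SSCC cannot solve. Theorem 4 determines when SSCC is optimal over additive channels with aperiodic noises.

We do not obtain a computable characterization in general. Example 3 shows that no fixed number of source letters makes our bound exact.

Section II gives background, Section III the forward theorem, and Section IV its special cases. Sections V and VI contain the converses and examples. Longer proofs are in the Appendix.

## II. Preliminaries

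### A. Definitions

An $(N,K)$ code has inputs $X_{j,n}=f_{j,n}(S_j^K,Y_j^{n-1})$ and reconstructions $\hat S_{j'}^K=g_j(S_j^K,Y_j^N)$. Let $\mathcal D(b)$ be the closed convex hull of the pairs that asymptotically bound the expected per-symbol distortions of codes with $N/K\to b$. This is the rate-$1/b$ region of [1].

Randomized codes do not enlarge $\mathcal D(b)$, since their distortions are averages over deterministic codes. It also suffices to attain a pair at ratios decreasing to $b$, since a vanishing fraction of the source may be ignored.

Let $\mathcal C$ be the capacity region, and put
$$C_j=\max_{x_{j'},\,P_{X_j}}I(X_j;Y_{j'}|X_{j'}=x_{j'}).$$

### B. Interactive Source Coding

A *discussion* between variables $V_1,V_2$ is a finite sequence $T=(T_0,T_1,\dots)$. Here $T_0$ is independent common randomness. Each later message is drawn by a prescribed terminal $j$ from $V_j$ and the preceding part of $T$. Thus
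$$P(t|v_1,v_2)=\alpha_t(v_1)\beta_t(v_2).\tag{1}$$
The *cost* to terminal $j$ is
$$I(V_j;T|V_{j'})=\sum_{l\text{ drawn by }j}\big[H(T_l|V_{j'},T^{l-1})-H(T_l|V_j,T^{l-1})\big].\tag{2}$$
Private randomness kept between messages adds nothing, because given $V_j$ and the messages it is independent of the other terminal's variables.

Let $\mathcal K$ be the closure of the set of $(R_1,R_2,D_1,D_2)$ that bound the costs and distortions of a discussion between $S_1$ and $S_2$, with reconstructions $g_j(S_j,T)$. Kaspi's theorem [6], [7, Thm. 20.7] says that, for each fixed number and order of messages, the corresponding set is the operational rate-distortion region. Applying it to blocks gives:

**(K)** The per-symbol costs and distortions of a discussion between $S_1^k$ and $S_2^k$ can be approached by single-letter discussions with the same order of messages.

The SSCC region, with unlimited interaction and optimal channel codes, is
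$$\mathcal D_{\rm sep}(b)=\{(D_1,D_2):(R_1,R_2,D_1,D_2)\in\mathcal K\text{ for some }(R_1,R_2)\in b\mathcal C\}.$$

### C. The Adaptive JSCC Bound of [1]

A configuration of [1] is a stationary process in which a tilde marks the previous step. Each step has a fresh source pair, descriptions $U_j\sim P_{U_j|S_j}$, inputs $X_j=F_j(S_j,U_j,\tilde S_j,\tilde U_j,\tilde W_j)$, and memories $W_j=(X_j,Y_j)$. Put
$$A_j=(S_j,U_j,\tilde S_j,\tilde U_j,\tilde W_j,X_j,Y_j).$$
Terminal $j$ reconstructs $\tilde S_{j'}$ from $(A_j,\tilde U_{j'})$. By [1, Thm. 1], the resulting distortions lie in $\mathcal D(1)$ if
$$I(\tilde S_j;\tilde U_j)<I(\tilde U_j;A_{j'}),\qquad j=1,2.\tag{3}$$
In the super-symbol extension, a step consists of $k$ source symbols and a block of $n$ channel inputs, so that $b=n/k$.

## III. Forward JSCC Theorem Based on Interactive Hybrid Coding

### A. Plans

**Definition 1.** A *plan of order $k$* starts with the views $V_j=(\Omega,S_j^k)$, where $\Omega$ is independent of the sources. It performs a fixed finite list of steps of three kinds.

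1. *Draw.* Terminal $j$ draws a variable $U$ from a kernel $P_{U|V_j}$ and appends it to $V_j$.
2. *Open.* A variable drawn earlier by terminal $j$, and not yet opened, is appended to $V_{j'}$.
3. *Transmit.* A flag $Q\in\{0,1\}$ is specified that each terminal can compute from its view. If $Q=1$, each terminal sends a function $X_j$ of its view and appends $Y_j$. Otherwise it appends a blank.

At the end, terminal $j$ reconstructs $S_{j'}^k$ from its view.

The *charge* of an opened variable drawn by terminal $j$ is
$$H(U\,|\,V_{j'}\text{ just before the opening})-H(U\,|\,V_j\text{ just before the draw}).$$
It can be negative if the channel has already conveyed information about $U$. Let $\Gamma_j$ be the sum of terminal $j$'s charges, and let $\nu=\sum\Pr(Q=1)$ be the mean number of channel uses.

A plan is *balanced* if
$$\Gamma_1\le0,\qquad\Gamma_2\le0,\tag{4}$$
and terminal $j$ opens nothing when $C_j=0$.

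### B. Main Result: JSCC Achievability

Let $\mathcal D_k(b)$ be the closure of the pairs that bound the per-symbol distortions of a balanced plan of order $k$ with $\nu\le kb$. Time-sharing is included through $\Omega$, so plans with $\nu\to kb$ suffice.

**Theorem 1 (Interactive Hybrid JSCC).** *For every source pair, DM-TWC, $k$ and $b$, we have $\mathcal D_k(b)\subseteq\mathcal D(b)$.*

The proof is in Appendix A. There is no condition on individual descriptions or rounds. A negative charge can pay for any other opening in the same direction, even one that must be completed first.

## IV. Simplified Configurations and Special Cases

### A. A Stationary Single-Letter Scheme

Enlarge the configurations of Section II-C in three ways.

- $U_j$ is drawn from $(S_j,\tilde S_j,\tilde U_j,\tilde W_j)$.
- After the channel use there is a discussion $T$ between $V_1$ and $V_2$, where $V_j=(A_j,\tilde U_{j'})$.
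- The memory $W_j$ and the reconstruction of $\tilde S_{j'}$ are arbitrary functions of $(V_j,T)$.

Stationarity means that $(S_j,U_j,W_j)_{j=1,2}$ has the same law as its tilded copy.

**Corollary 1.** *The distortions of such a configuration lie in $\mathcal D(1)$ if, for $j=1,2$,*
$$I(U_j;S_j,\tilde S_j,\tilde U_j,\tilde W_j)+I(V_j;T|V_{j'})<I(\tilde U_j;A_{j'}).\tag{5}$$

*Proof.* Run $n$ steps as a plan, taking $\Omega$ to be the initial tilded variables. Open each message of $T$ at once. Open each $U_j$ except the last after the next step's channel use.

The plan's views contain the variables in (5). The extra conditioning leaves drawing entropies unchanged and cannot raise opening entropies. By (2),
$$\Gamma_j\le nI(V_j;T|V_{j'})+(n-1)\big[H(\tilde U_j|A_{j'})-H(U_j|S_j,\tilde S_j,\tilde U_j,\tilde W_j)\big].$$
Since $H(U_j)=H(\tilde U_j)$, (5) makes this negative for large $n$. Lemma 1 below then gives $C_j>0$, so the plan is balanced. All symbols but the last have the required distortions. Let $n\to\infty$. ∎

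For the configurations of [1], (5) reduces to (3).

### B. SSCC with Interactive Source Coding

**Corollary 2.** *If $C_1,C_2>0$, then $\mathcal D_{\rm sep}(b)\subseteq\mathcal D_1(b)$.*

*Proof.* Take a discussion whose distortions are within $\eta$ of the target and whose costs are at most $R_j+\eta$, where $(R_1,R_2)\in b\mathcal C$. Open its messages at once.

Take also a channel code of large length $n$ with rates close to $R_j/b$. With probability $b/n$, draw uniform messages, transmit them with this code, and open them. By Fano's inequality this charges at most $-R_j+\eta$. The remaining charges are cancelled by $O(\eta)$ one-way transmissions whose inputs are opened. Let $\eta\to0$. ∎

Summing the inequalities of [1, Prop. 2] over its rounds places its costs in $b\mathcal C$. Hence Corollary 2 contains that proposition.

## V. Converse Results and Complete JSCC Theorems

### A. Two Outer Bounds

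**Lemma 1.** *The final views of any plan satisfy $I(S_j^k;V_{j'}|S_{j'}^k)\le\Gamma_j+\nu C_j$.*

*Proof.* Take $j=1$. Expand $H(V_2|\Omega,S_2^k)$ in the order in which terminal 2 acquires its variables. Expand $H(V_2|\Omega,S_1^k,S_2^k)$ in the order in which those variables are created, and bound each term below by conditioning on the whole past of both terminals.

Now subtract. Terminal 2's own draws cancel, and the variables opened by terminal 1 contribute $\Gamma_1$. Each transmission contributes at most $\Pr(Q=1)I(X_1;Y_2|X_2,Q=1)\le\Pr(Q=1)C_1$. ∎

The doubly symmetric binary source DSBS$(p)$ has $S_1$ uniform and $Z=S_1\oplus S_2\sim\mathrm{Ber}(p)$ independent of $S_1$. We use Hamming distortion for it. For $0<D<p<1/2$, put
$$L=\log\frac{1-p}{p},\qquad\lambda=\log\frac{1-D}{D}.$$

**Lemma 2.** *For DSBS$(p)$ there is $\gamma=\gamma(p,D)>0$ such that every point of $\mathcal K$ satisfies*
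$$R_1+R_2+\lambda(D_1+D_2)\ge2[H_b(p)-H_b(D)+\lambda D]+\gamma.$$

*Proof.* For $\ell\in[-\infty,\infty]$, put $u=1/(1+2^{|\ell|})$ and
$$\Delta(\ell)=H_b(D)+\lambda(u-D)-H_b(u).$$
This is the divergence of $\mathrm{Ber}(u)$ from $\mathrm{Ber}(D)$, and it vanishes only at $\ell=\pm\lambda$. Suppose a bit $S$ has posterior log-odds $\ell$ given $F$ and is estimated from $F$ with error probability $D'$. Then $\mathbb Eu\le D'$, so
$$H(S|F)\le H_b(D)+\lambda(D'-D)-\mathbb E\Delta(\ell).\tag{6}$$

By (1), given $T=t$ the log-odds $\ell_j$ of $S_j$ given $S_{j'}$ take the two values $a_j\pm L$, for some $a_j\in[-\infty,\infty]$. The conditional mean of $\Delta(\ell_1)+\Delta(\ell_2)$ is continuous in $(a_1,a_2)$.

If this mean vanished, both $a_j$ would be finite, so all four source pairs would have positive probability. Then $|a_1+L|=|a_1-L|=\lambda$, which forces $L=\lambda$, a contradiction. By compactness the mean is at least some $\gamma>0$. Add (6) for the two terminals. ∎

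### B. Complete JSCC Theorems

**Theorem 2 (Arbitrary Sources and Channels).** *$\mathcal D(b)$ is the closed convex hull of $\bigcup_k\mathcal D_k(b)$.*

*Proof.* One inclusion is Theorem 1. The other is immediate, because a code is a plan with no openings. ∎

Next consider the binary channel
$$Y_1=Y_2=X_1\oplus X_2\oplus N_0,\qquad N_0\sim\mathrm{Ber}(\epsilon),\quad0<\epsilon<1/2.\tag{7}$$
Its capacity region is $[0,C]^2$, where $C=1-H_b(\epsilon)$. Put
$$\delta=\log\frac{1-\epsilon}{\epsilon},\qquad b_0=\frac{H_b(p)-H_b(D)}{C},\qquad\tau=\frac{(1-2p)(\lambda-L)}{(1-2\epsilon)\delta}.$$

**Theorem 3 (Binary Sources over the Common-Output Channel).** *For DSBS$(p)$ over (7):*

1. *If $L$ and $\lambda$ are integer multiples of $\delta$ and $b_0\ge\tau$, then $\mathcal D(b_0)=\mathcal D_1(b_0)=[D,\infty)^2$.*
2. *If $H_b(p)-H_b(D)>(1-2p)(\lambda-L)/4$, then the least $b$ with $(D,D)\in\mathcal D(b)$ satisfies $b/b_0\to1$ as $\epsilon\to1/2$.*
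3. *For all parameters, SSCC needs $b\ge b_0+\gamma/(2C)$ to attain $(D,D)$.*

*Proof.* Lemma 1 and Fano's inequality show that $D_j\le D$ requires $b\ge b_0$, and that $D_j<D$ requires $b>b_0$. This is also the genie-aided bound of [1]. Part 3 follows from Lemma 2.

For part 1, the terminals run a common sequential test [15] on $Z$. In one *probe*, they draw uniform bits $U_j$, send $X_j=S_j\oplus U_j$, and open $U_1,U_2$. Both then know $O=Z\oplus N_0$, with fresh noise in each probe. The output of probe $t$ is independent of $O_t$, and each $S_j$ is independent of $Z$ and all the $O$'s. Given a history in which probe $t$ is made, it therefore charges each terminal
$$H(O_t|O^{t-1})-1=I(Z;O_t|O^{t-1})-C.$$

The log-odds $J_t$ of $Z=0$ start at $L$ and move by $\pm\delta$. Stop when they reach $0$ or $\lambda$.

- At $\lambda$, each terminal outputs its own symbol, with error probability $D$.
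- At $0$, the sources are conditionally independent and uniform. Terminal $j$ draws and opens $S_j\oplus\mathrm{Ber}(D)$, which serves as the reconstruction. This charges $1-H_b(D)$.

Let $\theta$ be the probability of stopping at $0$. Averaging the posterior of $Z$ gives $(1-\theta)(1-2D)=1-2p$. The increments of $(-1)^ZJ_t$ are i.i.d. with mean $(1-2\epsilon)\delta$. By Wald's identity, the mean number of probes is
$$\frac{(1-\theta)(1-2D)\lambda-(1-2p)L}{(1-2\epsilon)\delta}=\tau.$$
Each terminal's total charge is therefore
$$\big[H_b(p)-\theta-(1-\theta)H_b(D)\big]-C\tau+\theta\big[1-H_b(D)\big]=C(b_0-\tau).$$

A transmission with fresh uniform inputs that are then opened charges $-C$. Adding $b_0-\tau$ of these on average balances the plan, with $\nu=b_0$. Truncating the test at a late time gives finite plans. Their charges, distortions and mean lengths converge to these values, because the stopping time has an exponential tail.

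For part 2, let $L'=\delta\lfloor L/\delta\rfloor$ and let $p'\ge p$ be the corresponding crossover probability. Terminal 2 privately flips its symbol with probability $\zeta=(p'-p)/(1-2p)$, producing DSBS$(p')$. Let $\lambda'$ be the least multiple of $\delta$ whose distortion $D'$ is at most $D-\zeta$.

As $\epsilon\to1/2$, we have $(p',D')\to(p,D)$ and $C/((1-2\epsilon)\delta)\to1/4$. Hence part 1 eventually applies to $(p',D')$, and gives distortions at most $D'+\zeta\le D$. ∎

Now let $Y_j=X_1+X_2+N_j$ on a finite abelian group $G$ with $|G|\ge2$. The noise pair has joint law $\pi$ and marginals $\pi_1,\pi_2$. The capacity region is the rectangle with sides $C_j=\log|G|-H(N_{j'})$, so it depends only on the marginals.

Call a law *aperiodic* if its translates are distinct. When $|G|$ is prime, this just means that it is not uniform.

**Theorem 4 (Separation over Additive Channels).** *Let $\pi_1,\pi_2$ be aperiodic. Then $\mathcal D(b)=\mathcal D_{\rm sep}(b)$ for all sources, distortion measures and $b$ if and only if $N_1$ and $N_2$ are independent. If they are dependent, a plan of order one beats SSCC for some source, distortion measures and $b$.*

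Sufficiency is known [9], [10]. Appendix C proves both directions.

## VI. Examples and Discussion

### A. Examples

**Example 1 (A strict gain at rate one).** In Theorem 3, take $\epsilon=p$ and
$$D=\frac{p^2}{p^2+(1-p)^2}.$$
Then $L=\delta$, $\lambda=2\delta$ and $\tau=1$, so part 1 applies whenever $2H_b(p)-1-H_b(D)\ge0$. This expression is about $-0.0045$ at $p=0.14$ and $0.024$ at $p=0.15$. Fix a root between these values. There $b_0=1$, and $\mathcal D(1)=[D,\infty)^2$.

Corollary 1 attains this region with binary variables. Take independent uniform $U_j$, with $X_j=S_j\oplus U_j$ and $W_j=Y$. When $\tilde Y\oplus\tilde U_1\oplus\tilde U_2=1$, exchange $T_j=\tilde S_j\oplus\mathrm{Ber}(D')$. With $\theta=2p(1-p)$, condition (5) becomes
$$\theta[1-H_b(D')]<1-H_b(\theta),$$
which holds for every $D'\in(D,1/2]$.

By Lemma 2, SSCC has $D_1+D_2\ge2D+\gamma/\lambda$. Appendix D shows that every configuration satisfying (3) has $D_1\ge D+\gamma_k$, where $\gamma_k>0$ depends only on the super-symbol length $k$. For each fixed $k$, the pair $(D,D)$ thus lies outside the closed convex hull of the two earlier regions.

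**Example 2 (An exponential gain).** Let $m$ be a power of two and $M=m^2$. The inputs are $(\xi_j,e_j)\in\mathbb F_2^m\times\mathbb F_2$, and both terminals receive $\langle\xi_1,\xi_2\rangle\oplus e_1\oplus e_2$. The capacity region is $[0,1]^2$.

Terminal 1 holds $B_1=(G_1,i,\alpha)$ and terminal 2 holds $B_2=(G_2,\beta)$. The components $G_j\in\mathbb F_2^m$, $i\in[M]$, $\alpha\in\{0,1\}^M$ and $\beta\in[M]^M$ are independent and uniform. Terminal 2 incurs distortion one unless it outputs both $\langle G_1,G_2\rangle$ and $\alpha[\beta[i]]$. Set $d_2=0$. Lemma 3 in Appendix B, with $h=m^3$, converts this into the setup of Section I-B.

A plan of order one has zero distortion at $b=4\log m+2$. It computes the inner product in one use, and then sends $i$, $\beta[i]$ and $\alpha[\beta[i]]$ in turn.

Appendix E shows that SSCC, and (3) with super-symbols of any length, both satisfy
$$D_1\ge\tfrac12-c\sqrt{(b+1)/m}\tag{8}$$
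for an absolute constant $c$. The right side is convex in $b$, so time-sharing does not help. Thus the analogue of Theorem 2 is false for the bounds of [1].

### B. Plans of Bounded Order

**Example 3 (No fixed order is always optimal).** Fix $k$, DSBS$(p)$ and $D\in(0,p)$. Choose $\zeta>0$ with $(2+2\lambda)\zeta<\gamma$. For large $n$, take a lossy source encoder $\phi:\{0,1\}^n\to\mathbb Z_M$ for $Z^n$, with distortion at most $D+\zeta$ and
$$n^{-1}\log M\le H_b(p)-H_b(D)+\zeta.$$
On inputs $(\xi_j,e_j)\in\{0,1\}^n\times\mathbb Z_M$, the channel gives both terminals $\phi(\xi_1\oplus\xi_2)+e_1+e_2$ with probability $1/n$, and an erasure otherwise. Here $C_j=n^{-1}\log M$. Repeating each source block until it gets through shows that $(D+\zeta,D+\zeta)\in\mathcal D(1)$.

A balanced plan of order $k$ with $\nu\le k$ sees a non-erasure with probability at most $k/n$. Forcing every output to be an erasure turns it into a discussion. This changes its distortions and $H(S_j^k|V_{j'})$ by $o(1)$ as $n\to\infty$, uniformly over plans, because the source alphabet is fixed.

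Lemma 1, (K) and Lemma 2 now give
$$\lambda(D_1+D_2)\ge2\lambda D+\gamma-2\zeta-o(1).$$
Hence $\mathcal D_k(1)\ne\mathcal D(1)$ for large $n$.

## VII. Conclusions

Hybrid coding and interactive source coding can be combined under one entropy balance per direction. The combination can use dependence between the two channel noises that has no effect on the capacity region. Over (7), we have not determined the DSBS region outside the cases of Theorem 3. Theorem 4 also leaves periodic noise laws open.

## Appendix

### A. Proof of Theorem 1

We use two facts about i.i.d. pairs $(U^n,V^n)$.

- **(F1)** If $0\le r<H(U|V)$, there are maps $\phi$ into $\lfloor nr\rfloor$ bits such that the law of $(\phi(U^n),V^n)$ is within $o(1)$ in total variation of $\mathrm{Unif}\times P_{V^n}$ [14, Thm. 1].
- **(F2)** If $r>H(U|V)$, then $U^n$ can be recovered from $V^n$ and a hash of $\lceil nr\rceil$ bits with error probability $o(1)$ (Slepian–Wolf; see [7, Ch. 10]).

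Fix a balanced plan with $m$ steps, and fix $\eta>0$. Over the variables opened by terminal $j$, let $a_j$ be the sum of the drawing entropies and $e_j$ the sum of the opening entropies. By (4), $e_j\le a_j$.

*Modules.* A module of length $n$ runs $n$ copies of the plan on fresh source symbols. It also carries independent uniform bit strings, its *payloads*, one in each direction.

- For a variable $U$ that will be opened, let $V$ be the view at its draw. Take $\phi$ from (F1) at a rate just below $H(U|V)$, or with empty output if this entropy is zero. The terminal reads the next payload piece $w$ and draws from $P(u^n|v^n,\phi(u^n)=w)$. If this event has probability zero, it ignores the condition. Other draws are unchanged.
- At an opening, the terminal produces a hash as in (F2). Suppose for now that it is delivered for free. The receiver recovers $U^n$, and hence $w=\phi(U^n)$.
- At a transmission, slightly more than $n\Pr(Q=1)$ channel uses are reserved. The flagged copies occupy them in order, and surplus outputs are ignored.

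For large $n$ the slacks can be chosen so that terminal $j$ carries at least $n(a_j-\eta)$ payload bits and produces at most $n(e_j+\eta)$ hash bits, while at most $n(\nu+\eta)$ channel uses are reserved.

To analyse a module, first make all openings exact and all reservations unlimited. An unmodified draw generates $(w,u^n)$ according to $P(w|v^n)P(u^n|v^n,w)$. The module replaces the first factor by the uniform law. Make these replacements from the last draw to the first, so that the input to the replaced draw is always i.i.d. By (F1), each changes the overall law by $o(1)$.

In the i.i.d. experiment, hash decoding errors and reservation overflows have probability $o(1)$. So the module can be coupled to $n$ independent copies of the plan, with both payloads delivered, except with probability $o(1)$.

*Batches.* A batch of length $n$ consists of $M$ modules of length $n$, run in $M+m-1$ slots. Module $i$ performs step $l$ in slot $i+l-1$. Within a slot each step is performed at most once, so terminal $j$ produces at most $n(e_j+\eta)$ hash bits per slot. These must be delivered before the next slot.

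*Recursion.* After each of its first $M$ slots, a batch pauses while a child batch of length $n/M$ runs to completion on fresh source symbols. The child's payloads are the waiting hashes, cut or padded to size and added modulo two to fresh common random bits. It carries at least $n(a_j-\eta)$ bits from terminal $j$, so at most $2\eta n$ hash bits remain.

Use $\Lambda$ levels, with top length $nM^{\Lambda-1}$ and no children at the last level. Each level then runs $nM^\Lambda$ copies of the plan, for a total of $n'=\Lambda nM^\Lambda$.

Send all hash bits not carried by children with ordinary one-way channel codes of rate $C_j/2$, padding each packet to the bound just given. A terminal with $C_j=0$ sends no packets. The total sent this way by terminal $j$ is at most
$$n'\Big[2\eta+\Big(\frac mM+\frac1\Lambda\Big)(e_j+\eta)\Big]\text{ bits}.\tag{9}$$

*Performance analysis.* Consider the system in which all children and packets are run, but a genie hands every hash to its receiver. The random pads make each module's payloads uniform and independent of its own sources and randomness. Each module therefore has the law analysed above.

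For fixed $M$ and $\Lambda$, the number of modules and packets does not depend on $n$. With probability tending to one, none of them fails. On that event the actual system agrees with the genie-aided one, by induction over time. Distortions are bounded, so they converge to those of the plan.

The code sends $kn'$ source symbols in at most $n'(\nu+\eta)$ channel uses, plus those needed for (9). Let $n\to\infty$, then $M,\Lambda\to\infty$, and then $\eta\to0$. ∎

### B. Distortion Measures That Depend on Both Sources

The following device is an authentication code in the sense of [16]. Let $B_1,B_2$ be independent. Score terminal 2's output $z$ by $d(b_1,b_2,z)\in[0,1]$, and terminal 1's output by an ordinary distortion measure on $B_2$.

Let $\kappa$ be an independent uniform table with one $h$-bit entry for each value of $B_2$. Set
$$S_1=(B_1,\kappa),\qquad S_2=(B_2,\kappa[B_2]).$$
A reconstruction of $S_1$ is a triple $(b_2,t,z)$. Its distortion is $d(B_1,b_2,z)$ if $t=\kappa[b_2]$, and one otherwise. Any plan for $(B_1,B_2)$ works for $(S_1,S_2)$ by reporting the true $S_2$.

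**Lemma 3.** *A discussion for $(S_1,S_2)$ attaining $(R_1,R_2,D_1,D_2)$ yields one for $(B_1,B_2)$, with the same order of messages, attaining $(R_1,R_2,D_1+(R_1+1)/h,D_2)$.*

*Proof.* Treat $\kappa$ as common randomness. By the chain rule the costs do not increase. Outside the event $E=\{b_2\ne B_2,\ t=\kappa[b_2]\}$, the distortion is at least $d(B_1,B_2,z)$.

Data processing gives, for any laws $P,P'$,
$$P(E)\log\frac1{P'(E)}\le\mathrm{KL}(P\|P')+1.\tag{10}$$
Take $P'=P_{S_1S_2}P_{T|S_2}$. Then $P'(E)\le2^{-h}$ and the divergence is at most $R_1$. ∎

### C. Proof of Theorem 4

After subtracting its own input, terminal $j$ observes $O_j=X_{j'}+N_j$.

*Independent noises.* Given an $(N,K)$ code, replace each channel use by having terminal $j$ draw and open $X_j+N_{j'}$. The distortions are unchanged, $\nu=0$, and $\Gamma_j\le NC_j$. Lemma 1 and (K) give $\mathcal D(b)\subseteq\mathcal D_{\rm sep}(b)$. Corollary 2 gives the reverse inclusion.

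*Dependent noises.* We add to uncoded transmission a small guessing task whose value depends on the joint noise law.

*Step 1: A test function.* For $\varphi:G^2\to\mathbb R$, define
$$g(o)=\sum_{n_1,n_2}\pi(n_1,n_2)\varphi(o-n_1,n_2),\qquad\bar g(o,n_2)=\sum_{n_1}\pi_1(n_1)\varphi(o-n_1,n_2).$$
With $O$ uniform and independent of $N_2$, put
$$\sigma=\mathbb E\,2^{g(O)}-\mathbb E\,2^{\bar g(O,N_2)}.$$
We claim that $\sigma>0$ for some $\varphi\ge0$.

Choose $n^*$ such that $v(o)=\pi(o,n^*)-\pi_1(o)\pi_2(n^*)$ is not identically zero. Take $\varphi(x,n)=\psi(x)+s\,\mathbf 1\{x=0,n=n^*\}$. At $s=0$ we have $\sigma=0$ and
$$\frac{d\sigma}{ds}=\frac{\ln2}{|G|}\sum_ov(o)\,2^{\sum_x\pi_1(o-x)\psi(x)}.$$
By aperiodicity, some $\psi_0$ makes the $|G|$ exponents distinct. By the Vandermonde determinant, the derivative is nonzero for some integer multiple $\psi$ of $\psi_0$. A small $s$ of the right sign gives $\sigma>0$. Adding a constant makes $\varphi\ge0$ and preserves the sign of $\sigma$.

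*Step 2: The source.* For a large integer $q$, put
$$f(x)=\log\Big(1+\frac{2^x-1}{q}\Big),\qquad c(o)=\mathbb Ef(\bar g(o,N_2)).$$
Let $B_j=(X_j,K_j)$ be independent and uniform on $G\times[q]$. Terminal $j$ outputs $(o_j,u_{j'})\in G\times[q]$, and
$$d_1=-\log\big(\pi_2(o_2-x_1)+q^{-2}\big)-\varphi(x_2,o_2-x_1)\mathbf 1\{u_1=k_1\},$$
$$d_2=-\log\big(\pi_1(o_1-x_2)+q^{-2}\big)-\beta\,\mathbf 1\{u_2=k_2\}+c(o_1).$$
The constant $\beta\ge0$ is chosen next.

*Step 3: A plan.* Transmit $X_1,X_2$ uncoded and output the observations $O_j$. Terminal 1 draws $U_1\in[q]$ with probabilities proportional to $2^{g(O_1)\mathbf 1\{u=K_1\}}$ and opens it. Terminal 2 does the same with $\beta$ and $K_2$. The opened variables are the guesses.

Each $U_j$ is uniform given the receiver's view. Its charge $\rho_j$ is therefore the mean divergence of its drawing law from the uniform law. We have $\rho_1=O(1/q)$, while $\rho_2$ ranges continuously over $[0,\log q)$ with $\beta$. Choose $\beta$ so that $\rho_1/C_1=\rho_2/C_2$. Additional transmissions with opened uniform inputs then balance the plan at $b=1+\rho_1/C_1$.

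Given terminal 1's view, the mean of $\varphi(X_2,N_2)$ is $g(O_1)$. Hence the expected guessing reward minus the charge is $\mathbb Ef(g(O_1))$ in one direction and $f(\beta)$ in the other. It follows that
$$bC_1+bC_2+D_1+D_2\le2\log|G|-f(\beta)-\frac{\sigma+o(1)}{q\ln2}.\tag{11}$$

*Step 4: Discussions.* By (1), $B_1$ and $B_2$ remain independent given $T$, so the costs equal $I(B_j;T)$. Condition on a value of $T$, and let $O_j,U_j$ now denote the reconstructions. This value contributes to cost $j$ the amount
$$\log|G|-H(X_j)+\mathbb E\,\mathrm{KL}(P_{K_j|X_j}\|\mathrm{Unif}).$$

Given $X_1=x$, the mean reward when $K_1=a$ is
$$r(a)=\mathbb E[\varphi(X_2,O_2-x)\mathbf 1\{U_1=a\}]\ge0.$$
These numbers sum to $g'(x)=\mathbb E\varphi(X_2,O_2-x)$. By the Gibbs variational inequality and superadditivity of $2^r-1$ on $r\ge0$, the reward minus the divergence is at most
$$\log\Big(\frac1q\sum_a2^{r(a)}\Big)\le f(g'(x)).$$
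In the other direction the bound is $f(\beta)$. So the conditional sum of costs and distortions is at least
$$2\log|G|-f(\beta)+\Psi_q+\frac{\Theta}{q\ln2}-O(q^{-2}),$$
where
$$\Psi_q=\sum_j\Big[-\mathbb E\log\big(\pi_j(O_j-X_{j'})+q^{-2}\big)-H(X_{j'})\Big],\qquad\Theta=\mathbb E\,2^{\bar g(O_1,N_2)}-\mathbb E\,2^{g'(X_1)},$$
and $N_2\sim\pi_2$ is independent of the rest.

Both $\Psi_q$ and $\Theta$ are continuous functions of the laws of the independent pairs $(X_1,O_1)$ and $(X_2,O_2)$. These laws range over a compact set that does not depend on $q$. The log-sum inequality gives $\Psi_q\ge-O(q^{-2})$. Moreover, $\Psi_q$ increases to
$$\Psi_\infty=\sum_j\mathbb E\,\mathrm{KL}\big(P_{X_{j'}}\|\pi_j(O_j-\cdot)\big).$$
If $\Psi_\infty=0$, aperiodicity forces each $O_j$ to be constant, with $O_j-X_{j'}\sim\pi_j$. Then $g'(x)=\bar g(O_1,O_2-x)$, and so $\Theta=0$.

It follows that $\min[\Psi_q+\Theta/(q\ln2)]\ge-o(1/q)$. Otherwise a subsequence of minimizers would have $\Psi_q\to0$ and $\Theta$ bounded above by a negative constant. By monotonicity in $q$, a limit point would have $\Psi_\infty=0$ and $\Theta<0$.

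Every discussion therefore satisfies
$$R_1+R_2+D_1+D_2\ge2\log|G|-f(\beta)-o(1/q).$$
SSCC has $R_j\le bC_j$, so for large $q$ its distortion sum exceeds that in (11) by a fixed positive amount. Fix such a $q$, shift and scale both distortion measures into $[0,1]$, and apply Lemma 3 with large $h$. ∎

### D. Proof of the Bound in Example 1

Take a configuration satisfying (3), with $k$ symbols and $k$ channel uses per step. Superscripts denote steps. Run $n+1$ steps as in Corollary 1, with $n$ even. Then $\Gamma_1\le0$. Since $H_b(p)-C=H_b(D)$, Lemma 1 gives
$$H(S_1^{(1)},\dots,S_1^{(n)}|V_2)\ge nkH_b(D)-k.\tag{12}$$

Expand the left side over consecutive pairs of blocks $(t,t+1)$. Within each pair, place last the first bit $s$ of $S_1^{(t)}$. Let $\Xi$ consist of:

- both terminals' variables $S,U,X,Y$ at step $t-1$;
- $U_1^{(t)}$ and the other bits of $S_1^{(t)}$;
- both terminals' variables $S,U$ at step $t+1$.

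The conditioning for $s$ determines $F=(\Xi,S_2^{(t)},U_2^{(t)},Y^{(t)},Y^{(t+1)})$, and $F$ determines the reconstruction of $s$. Let $\ell$ be the log-odds of $s$ given $F$. Apply (6) to $s$ given $F$, and apply it without the $\Delta$ term to the other bits. By (12) and stationarity, letting $n\to\infty$ gives
$$2k\lambda(D_1-D)\ge\mathbb E\Delta(\ell).\tag{13}$$

Write bits as $\pm1$ and fix $\Xi$. Then $X_1^{(t)}$ is a function of $s$, and $X_1^{(t+1)}$ is a function of $s$ and $y=Y^{(t)}$. Let $s_2$ be the partner bit of $s$, let $x=X_2^{(t)}$, and put $w_r=X_{2,r}^{(t+1)}Y_r^{(t+1)}$. Since $L=\delta$, Bayes' rule gives
$$\ell=a+\delta\Big[s_2+\sum_{r=1}^kc_rx_ry_r+\sum_{r=1}^kc'_r(y)w_r\Big].$$
Here $a$ is the log-odds given $\Xi$. The coefficients $c_r,c'_r(y)\in\{0,\pm1\}$ are half the differences between terminal 1's inputs for $s=1$ and $s=-1$.

For each $s_2$, select a most likely value $x(s_2)$ of $x$. Every tuple $(s_2,x(s_2),y,w)$ has conditional probability at least $2^{-k}p^{2k+1}$.

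Suppose all these tuples had $\delta<|\ell|<3\delta$. No two such numbers differ by $2\delta$. Flipping coordinates of $w$ shows that every $c'_r(y)$ is zero. Flipping coordinates of $y$ then shows that every $c_r$ is zero. But now flipping $s_2$ changes $\ell$ by $2\delta$, a contradiction.

The function $\Delta$ increases as $|\ell|$ moves away from $\lambda=2\delta$. Hence
$$\mathbb E\Delta(\ell)\ge2^{-k}p^{2k+1}\min\{\Delta(\delta),\Delta(3\delta)\}>0,$$
and (13) gives the claim. ∎

### E. Proof of (8)

We adapt the classical arguments for the inner product [17] and pointer chasing [18]. Consider a discussion between $B_1$ and $B_2$ with both costs at most $r$. They remain independent given $T$, and $I(B_j;T)\le r$.

*SSCC.* Here $r=b$. Call a value of $G_j$ heavy if its probability given $T$ exceeds $2^{-2m/3}$. There are at most $2^{2m/3}$ heavy values, so (10) bounds the probability that $G_j$ is heavy by $3(r+1)/m$.

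The remaining part of each posterior has Euclidean norm at most $2^{-m/3}$. The matrix $(-1)^{\langle x,y\rangle}$ has operator norm $2^{m/2}$. Thus terminal 2 guesses the inner product with probability at most
$$\tfrac12+3(r+1)/m+2^{-m/6}.$$

*Configurations satisfying (3).* Suppose a step has $k$ source symbols and $n=bk$ channel uses. Given $\tilde S_2$, the variables $(S_2,U_2,\tilde U_2,\tilde X_2)$ are independent of $\tilde U_1$. The rest of $A_2$ is determined by these variables and $2n$ output bits. So (3) implies $I(S_1;U_1|S_2)\le2n$.

Terminal 2's reconstruction at step $t$ can be reproduced with two messages. Use the variables of step $t-1$, and the sources and descriptions of step $t+1$, as common randomness. Terminal 2 sends $X_2^{(t)}$, and terminal 1 replies with $(U_1^{(t)},Y^{(t)},X_1^{(t+1)})$. Both costs are at most $n(m+4)$. By (K) and Lemma 3, it suffices to treat such a two-message discussion between $B_1$ and $B_2$, with $r=b(m+4)$.

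The first message is independent of $B_1$, so
$$I(\beta[i];i,T)=\frac1M\sum_lI(\beta[l];T_0,T_1)\le\frac rM.$$
Independence of the bits of $\alpha$ also gives $M^{-1}\sum_lI(\alpha[l];i,T)\le r/M$.

Given $(i,T)$, $\alpha$ is independent of $B_2$. The success probability is therefore at most the mean of $\max_v\Pr(\alpha[l]=v|i,T)$ evaluated at $l=\beta[i]$. By Pinsker's inequality, replacing this index by an independent uniform one changes the mean by at most $\sqrt{r/M}$. A second application bounds the resulting mean by $\frac12+\sqrt{r/M}$. The success probability is thus at most $\frac12+2\sqrt r/m$.

In both cases Lemma 3 contributes a further $(r+1)/m^3$. This proves (8) for $b+1\le m$, and (8) is trivial otherwise. ∎
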